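\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Stochastic thermodynamics of the Boltzmann gas to all orders in $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The master equation of an isolated gas of $N$ molecules with hard-sphere
collision rates is solved to all orders in $1/N$. The joint distribution of
all the velocities is shown to equal the product of solutions of the Boltzmann
equation times the exponential of a polynomial in the density fluctuations,
up to an error in total variation smaller than any prescribed power of $1/N$.
The Gibbs entropy and the rate of entropy production have complete asymptotic
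expansions in $1/N$, whose leading terms are the expressions of Boltzmann.
The information discarded by the assumption of statistical independence tends
to a finite limit, which is determined. The results hold on every finite
interval of time, for initially independent velocities whose distribution has
a Maxwellian tail on the logarithmic scale. This distribution need not be
smooth or close to equilibrium.
\end{abstract}

\maketitle

\section{Introduction}

In stochastic thermodynamics \cite{schnakenberg,seifert,tome}, the entropy
and its rate of production are functionals of the probability distribution of
the entire system. In kinetic theory they are functionals of the distribution
of one molecule. The two descriptions are connected by the master equation
for binary collisions, introduced by Kac \cite{kac} and given a thermodynamic
reading by de Oliveira \cite{oliveira}. In the latter work, the Boltzmann
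equation and the Boltzmann expression for the entropy production are reached
by replacing the joint distribution by a product. The error of this
replacement is not estimated.

For a small fraction of the molecules, the replacement is justified by the
theory of propagation of chaos. Mischler and Mouhot \cite{mm} proved
quantitative estimates for hard spheres, uniform in time, together with the
convergence of the entropy per molecule; see also Ref.~\cite{carrapatoso}.
For bounded collision rates, Paul, Pulvirenti and Simonella \cite{pps}
controlled the marginals of up to about $\sqrt N$ molecules, and Paul and
Pulvirenti \cite{pp} expanded these marginals to all orders in $1/N$. Similar
expansions exist for other mean-field systems \cite{duerinckx,hess}. Nguyen
\cite{nguyen} recently proved the factorization of the marginals of $o(N)$
molecules, under a square-integrability condition on the solution of the
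kinetic equation.

Less is known about the distribution of all $N$ molecules, which is the one
that enters the Gibbs entropy. Its relative entropy with respect to the
product has been estimated for the Fokker-Planck form of the master equation
\cite{flw}. For soft potentials without angular cutoff, Du \cite{du} bounded
it by a multiple of $(\ln N)^4$ and showed that it can reach the order
$(\ln N)^3$. Such bounds do not determine the distribution. For particles
coupled by mean-field forces, the preprint \cite{liouville} describes the
limit of the ratio between the joint distribution and the product as a
functional of a Gaussian field. That description is the counterpart of the
lowest order of our expansion. An earlier study of this ratio, for mean-field
Gibbs measures, is Ref.~\cite{benarous}.

Here we determine the joint distribution of the hard-sphere master equation,
in total variation, to every order in $1/N$. From it we obtain complete
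expansions of the Gibbs entropy and of the entropy production at each instant
of time. To our knowledge, for this gas neither an approximation of the joint
distribution with vanishing error nor the term of order one in the entropy
was previously available.

The form of the solution is that of the system-size expansion
\cite{kubo,kampen}, whose leading part is the Hamilton-Jacobi equation of the
theory of large deviations \cite{bouchet,bgss}. Its quadratic term is related
to the known equation for the pair correlations \cite{ernst,spohn}. The
result is a classical analogue of the norm approximations to all orders for
bosons \cite{bpps}. To make the expansion rigorous far from equilibrium, we
need upper and lower Maxwellian bounds on the solution of the Boltzmann
equation at the same temperature, whereas the classical bounds
\cite{pw,gpv} involve two different temperatures. We derive the required
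bounds first. We then construct the expansion, estimate its remainder, and
pass to the entropy.

\section{Master equation}

\subsection{Isolated gas}

We consider $N$ identical molecules with velocities
$V=(v_1,\dots,v_N)$, $v_i\in\mathbb R^3$. A collision changes the velocities
$(v,v_*)$ of two molecules into
\begin{equation}
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\,\sigma ,
\end{equation}
at the rate $N^{-1}B\,d\sigma$. Here $d\sigma$ is the normalized uniform
measure on the unit sphere and
\begin{equation}
B=|v-v_*|\,b(\cos\theta),\qquad 0<b_-\le b\le b_+<\infty ,
\end{equation}
where $\theta$ is the angle between $\sigma$ and $v-v_*$. Hard spheres
correspond to constant $b$. The measure $B\,dv\,dv_*\,d\sigma$ is invariant
under the exchange of the two molecules and under the exchange of primed and
unprimed velocities. We omit the differentials when all three variables are
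integrated.

The master equation is
\begin{equation}
\partial_t\rho=L\rho,\qquad
L\rho(V)=\frac1N\sum_{i<j}\int B\,\{\rho(V^{ij})-\rho(V)\}\,d\sigma ,
\label{master}
\end{equation}
where $V^{ij}$ is the state after a collision of $i$ and $j$. The operator
$L$ is symmetric with respect to $dV$. It conserves the energy and is bounded
on each ball $|V|\le{\rm const}$. Thus $e^{tL}$ preserves positivity, leaves
the functions of $|V|$ invariant, and does not increase the norms
$\int\omega^j|\rho|\,dV$, where
\begin{equation}
\omega=1+|V|^2/N .
\end{equation}
With the Boltzmann constant set to one, the Gibbs entropy and the entropy
production are
\begin{equation}
S_N=-\int\rho\ln\rho\,dV,\qquad
\Pi_N=\frac1{2N}\sum_{i<j}\int B\,\{\rho(V^{ij})-\rho(V)\}
\ln\frac{\rho(V^{ij})}{\rho(V)}\,d\sigma\,dV .
\end{equation}
There is no flux of entropy, and $\Pi_N=-\int L\rho\,\ln\rho\,dV=dS_N/dt$.

At time zero the velocities are independent, with a common probability
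density $f_0$. Our only assumption on $f_0$ is that there is $\beta_0>0$ such
that, for every $\epsilon>0$ and all $v$,
\begin{equation}
\big|\ln f_0(v)+\beta_0|v|^2\big|\le\epsilon|v|^2+C_\epsilon .
\label{hyp}
\end{equation}
This includes every finite mixture of Maxwellians with arbitrary mean
velocities and temperatures, for instance two colliding beams. It also
includes the product of such a mixture with any measurable function lying
between two positive constants.

We fix an arbitrary $T<\infty$. All estimates are uniform in $0\le t\le T$,
and the positive constants $c$ and $C$ never depend on $N$.

\subsection{Boltzmann equation}

Let $f=f_t$ be the energy-conserving solution \cite{mw} of the Boltzmann
equation
\begin{equation}
\dot f=Q^+(f,f)-\nu f,\qquad
Q^+(f,g)=\int Bf'g'_*\,dv_*d\sigma,\qquad \nu=\int Bf_*\,dv_*d\sigma ,
\end{equation}
with initial condition $f_0$. As usual $f'=f(v')$, and so on. Its entropy and
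entropy production are
\begin{equation}
S_B=-\int f\ln f\,dv,\qquad
\Pi_B=\frac{dS_B}{dt}=\frac14\int B\,(f'f'_*-ff_*)\ln\frac{f'f'_*}{ff_*}.
\end{equation}

We use two known facts. The first concerns the moments
$E_a(t)=\int f_t\,e^{a|v|^2}dv$. If $E_a(0)$ is finite for some $a>0$, then
there is $a_*>0$ with $\sup_{t\ge0}E_{a_*}(t)<\infty$ (Theorem 2 of
Ref.~\cite{acgm}). The second is the Carleman representation
\cite{carleman}. For nonnegative $f$ and $g$, the gain term $Q^+(f,g)(v)$
lies between two positive constant multiples of
\begin{equation}
\int dw\,\frac{f(w)}{|v-w|}\int_{\cP(v,w)}g ,
\label{carl}
\end{equation}
where $\cP(v,w)$ is the plane through $v$ orthogonal to $v-w$. The distance
from this plane to the origin is
\begin{equation}
d(v,w)=\frac{|v\cdot(v-w)|}{|v-w|}
=\frac{\big|\,|v|^2-|w|^2+|v-w|^2\big|}{2|v-w|}.
\label{dist}
\end{equation}

Since $f$ and $g$ can be interchanged in (\ref{carl}), the value of
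$Q^+(f,g)$ at any given $v$ is unaffected by changes of $f$ and $g$ on null
sets. We may therefore define $f_t$ at every $v$ by the integral form of the
equation,
\begin{equation}
f_t=f_s\,e^{-\int_s^t\nu}+\int_s^te^{-\int_u^t\nu}\,Q^+(f_u,f_u)\,du .
\label{mild}
\end{equation}
As $\nu\le C(1+|v|)$, it follows that
\begin{equation}
f_t(v)\ge f_s(v)\,e^{-C(1+|v|)(t-s)},\qquad s\le t .
\label{persist}
\end{equation}

\subsection{Expansion and H-theorem}

We denote the product distribution and the fluctuation of the empirical
density by
\begin{equation}
F(V)=\prod_{i=1}^Nf_t(v_i),\qquad
\eta=\frac1N\sum_{i=1}^N\delta_{v_i}-f_t\,dv ,
\end{equation}
and we write $\la y,\eta^{k}\ra$ for the integral of a function $y$ of $k$
velocities against $\eta$ in each variable. We shall prove three statements.

The first concerns the distribution. {\it There are kernels $y_{k,g}$,
depending on time and on $k$ velocities but not on $N$, with the following
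property. Let
\begin{equation}
\Phi_m=N\sum_{n=2}^mY_n,\qquad
Y_n=\sum_{k+2g=n}N^{-g}\la y_{k,g},\eta^k\ra .
\label{Phi}
\end{equation}
For every $m\ge2$ and every sufficiently large constant $A$,}
\begin{equation}
\sup_{0\le t\le T}\int\Big|\rho-Fe^{\Phi_m}\ind_{\{\Phi_m\le A\ln N\}}\Big|\,dV
\le C\,N^{-(m-1)/2}.
\label{main1}
\end{equation}
The first kernel is $y_{2,0}=J/2$, where $J$ solves the Riccati equation
(\ref{riccati}). The others solve linear equations.

The second concerns the H-theorem. {\it There are continuously differentiable
functions $s_0(t),s_1(t),\dots$ such that, for every $n\ge0$ and uniformly on
$[0,T]$,}
\begin{align}
S_N&=NS_B+\sum_{j=0}^n\frac{s_j}{N^j}+O(N^{-n-1}),\label{main2}\\
\Pi_N&=N\Pi_B+\sum_{j=0}^n\frac{\dot s_j}{N^j}+O(N^{-n-1}).\label{main3}
\end{align}

The third gives the information lost by assuming independence. {\it Let
$\lambda_\alpha(t)$ be the eigenvalues of the quadratic form
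$\iint J\varphi\varphi_*ff_*\,dv\,dv_*$ on the functions of zero mean in
$L^2(f_t\,dv)$. They are smaller than one and square summable, and}
\begin{equation}
\int\rho\ln\frac\rho F\,dV=I(t)+O(N^{-1}),\qquad
I=\frac12\sum_\alpha\Big\{\frac{\lambda_\alpha}{1-\lambda_\alpha}
+\ln(1-\lambda_\alpha)\Big\}.
\label{main4}
\end{equation}
{\it Moreover $s_0=-I-W$, where $W$ is given by (\ref{W}).}

\section{Velocity tails}

Let $M_a(v)=e^{-a|v|^2}$. Following the notion of tail temperature of
Bobylev \cite{bobylev}, we define
\begin{equation}
\beta(t)=\sup\{a:\ E_a(t)<\infty\}.
\end{equation}
By (\ref{persist}), $\beta$ is nonincreasing, and
$a_*\le\beta(t)\le\beta(0)=\beta_0$. In this section we show that
{\it $\beta$ is continuous and, for every $\epsilon>0$,}
\begin{equation}
\big|\ln f_t(v)+\beta(t)|v|^2\big|\le\epsilon|v|^2+C_\epsilon,
\qquad 0\le t\le T .
\label{tail}
\end{equation}

\subsection{Upper bound}

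We begin with two estimates of the gain term. Let $x=|v|^2+|v_*|^2$. Under
$d\sigma$, the quantity $|v'|^2$ is uniformly distributed on an interval
centered at $x/2$ and contained in $[0,x]$. By convexity, the average of
$e^{a|v'|^2}$ is at most $(e^{ax}-1)/(ax)$. Since $|v-v_*|\le\sqrt{2x}$, we
get for $a>0$
\begin{equation}
\int B\,\big(e^{a|v'|^2}+e^{a|v'_*|^2}\big)\,d\sigma
\le C_a\,e^{a(|v|^2+|v_*|^2)} .
\label{gain1}
\end{equation}
For $0<a<a'$ we have
$M_a(v')M_{a'}(v'_*)=M_a(v)M_a(v_*)e^{(a'-a)(|v'|^2-x)}$. Hence
(\ref{gain1}) gives
\begin{equation}
Q^+(M_a,M_{a'})+Q^+(M_{a'},M_a)\le CM_a .
\label{gain2}
\end{equation}

Next we show, by Carleman's argument \cite{carleman}, that
\begin{equation}
0<a<\beta(t)\quad\Longrightarrow\quad f_s\le C_{a,t}M_a\ \text{ for all }s\le t.
\label{upper}
\end{equation}
Let $g_s=f_s/M_a$. By (\ref{persist}), $\int g_s\,dv$ is bounded for
$s\le t$. Since $|v|^2\le|v'|^2+|v'_*|^2$, equation (\ref{mild}) gives
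$g_s\le g_0+\int_0^sQ^+(g_u,g_u)\,du$, and $g_0$ is bounded by a Maxwellian.
The outgoing velocity of a collision lies on a sphere of diameter $|v-v_*|$.
The uniform probability on this sphere gives mass at most $l/|v-v_*|$ to a
slab of thickness $l$, and its Newtonian potential is at most $2/|v-v_*|$.
These denominators cancel the factor $|v-v_*|$ of $B$, so that
\[
\int_{\rm slab}Q^+(g,g)\,dw\le b_+l\,\Big(\int g\Big)^2,\qquad
\int\frac{Q^+(g,g)(w)}{|v-w|}\,dw\le2b_+\Big(\int g\Big)^2 .
\]
Thus the Newtonian potential of $g_s$ and its integrals over almost all planes
are uniformly bounded. By (\ref{carl}), $Q^+(g_s,g_s)$ is bounded almost
everywhere, and so is $g_s$. Inserting this in (\ref{mild}) gives the bound at
every $v$ for any smaller $a$, which proves (\ref{upper}).

\subsection{Spreading}
\label{spreading}

The lower bound rests on the fact that a sufficient population near one large
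velocity generates a whole Maxwellian tail. {\it Let $0<a<a'$. There are $k$
and $R_0$ such that the following holds for $0\le s<t\le T$ and
$0<\delta\le\min(1,t-s)$. If
\begin{equation}
\int_{|w-w_0|\le1}f_s\,dw\ge\delta^{-k}e^{-aR^2}
\quad\text{for some }w_0\text{ with }R=|w_0|\ge R_0 ,
\label{seed}
\end{equation}
then $f_t\ge cM_{a'}$ for some $c>0$.} The proof has three stages. The last
one is a version of the doubling argument of Refs.~\cite{carleman,pw}.

Let $a_1=(a+a')/2$. We choose $0<\epsilon\le1/4$, $\kappa\ge2$ and an
integer $n\ge4$ such that
\begin{equation}
(a+\epsilon)\Big(\frac1{1-\epsilon}+\frac2{\kappa^2}\Big)<a_1,\qquad
16(\beta_0+1)<n\epsilon ,
\label{choice}
\end{equation}
and we set $k=n+2$. Constants may depend on these choices, but not on $R$,
$\delta$, $s$ or $t$, and $R_0$ is taken large at the end. We use a bounded
number of time steps of length $\tau=\delta/R^2$. They fit in $[s,t]$, and
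over all of them the loss factor in (\ref{persist}) is at least $1/2$ for
$|v|\le3\kappa R$. For such $v$, equations (\ref{carl}) and (\ref{mild}) give,
over one step,
\begin{equation}
f_{u+\tau}(v)\ge\frac{c\tau}R\int_{|w|\le3\kappa R}dw\,f_u(w)
\inf_{u\le u'\le u+\tau}\int_{\cP(v,w)}f_{u'} .
\label{step}
\end{equation}
We denote by $\Sigma(R)$ the shell $||v|-R|\le1$.

In the first stage the direction of the velocity is changed. By (\ref{hyp})
and (\ref{persist}), $f\ge cM_{\beta_0+1}$ on $[0,T]$. The integral of $f$
over a plane at distance $d$ from the origin is then at least
$ce^{-(\beta_0+1)d^2}$. We join $w_0$ to any given point $w_n$ of norm $R$ by
an arc of great circle of length between $\pi R$ and $2\pi R$, and we divide
the arc into $n$ equal parts by points $w_i$. Consecutive points are at a
distance between $2R/n$ and $2\pi R/n$. If $|w-w_i|\le1$ and
$|v-w_{i+1}|\le1$, formula (\ref{dist}) gives
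$d(v,w)\le2n+1+\pi R/n\le4R/n$. Applying (\ref{step}) $n$ times, we find that
on $\Sigma(R)$
\[
f_{s+n\tau}\ge\delta^{-k}\Big(\frac{c\tau}R\Big)^n
e^{-aR^2-16(\beta_0+1)R^2/n}\ge2z,
\qquad z=\delta^{-2}e^{-(a+\epsilon)R^2}.
\]
During the remaining steps $f\ge z$ on $\Sigma(R)$. A plane at distance at
most $R$ from the origin meets $\Sigma(R)$ in an area larger than one, so the
integral of $f$ over it is at least $z$.

In the second stage the speed is increased. Let
$\kappa R\le R'\le2\kappa R$, and put
\[
j=\Big\lceil\frac{R'^2}{(1-\epsilon)R^2}\Big\rceil,\qquad
l^2=\frac{R'^2-R^2}j,\qquad r_i^2=R^2+il^2\quad(0\le i\le j).
\]
Then $R^2/4\le l^2\le(1-\epsilon)R^2$. For $v\in\Sigma(r_{i+1})$ we choose
$\bar w$ of norm $r_i$ orthogonal to $v-\bar w$. We have
$d(v,\bar w)=|v-\bar w|=l+O(1)$. A displacement of $\bar w$ by at most one
turns the direction of $v-\bar w$ by $O(1/R)$, and so changes $d$ by $O(1)$.
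Hence $d(v,w)\le R$ on the unit ball around $\bar w$, which lies in
$\Sigma(r_i)$. By (\ref{step}), a lower bound on $\Sigma(r_i)$ passes in one
step to $\Sigma(r_{i+1})$, multiplied by $c\tau z/R$. The number $j$ is
bounded. At a time $s_1$ common to all $R'$, we thus have on $\Sigma(R')$
\[
f_{s_1}\ge\frac z2\Big(\frac{c\tau z}R\Big)^j
\ge\frac1{2\delta}\Big(\frac c{R^3}\Big)^je^{-(j+1)(a+\epsilon)R^2}.
\]
Since $(j+1)R^2\le R'^2\{(1-\epsilon)^{-1}+2\kappa^{-2}\}$, the first
inequality of (\ref{choice}) yields, for large $R$,
\begin{equation}
f_{s_1}(v)\ge\tau^{-1}M_{a_1}(v),\qquad\kappa R\le|v|\le2\kappa R .
\label{annulus}
\end{equation}

In the third stage this bound is carried to infinity within a single step. Let
$s(v)=s_1$ on the annulus (\ref{annulus}), and
$s(v)=s_1+\tau(1-\kappa R/|v|)$ for $|v|>2\kappa R$. We claim that
\begin{equation}
f_{s(v)}(v)\ge\tau^{-1}M_{a_1}(v),\qquad|v|\ge\kappa R .
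\label{claim}
\end{equation}
Wherever (\ref{claim}) holds, half of this bound persists until $s_1+\tau$,
because $|v|(s_1+\tau-s(v))\le2\kappa R\tau$ is small. Suppose that it holds
up to a speed $R''\ge2\kappa R$, and let $R''<|v|\le5R''/4$. If $|v_*|\le1$
and $|\sigma\cdot v|\le|v|/4$, then $|v'|$ and $|v'_*|$ lie between $3|v|/5$
and $4|v|/5$. So (\ref{claim}) holds at $v'$ and $v'_*$, and the times $s(v')$
and $s(v'_*)$ precede $s(v)$ by at least $\tau\kappa R/(4|v|)$. On the
interval of this length ending at $s(v)$, the identity
$M_{a_1}(v')M_{a_1}(v'_*)=M_{a_1}(v)M_{a_1}(v_*)$ gives
$Q^+(f,f)(v)\ge c|v|\tau^{-2}M_{a_1}(v)$. By (\ref{mild}),
$f_{s(v)}(v)\ge cR\tau^{-1}M_{a_1}(v)$, and $cR\ge1$ for large $R$. This
proves (\ref{claim}) by induction.

Finally, (\ref{persist}) and $a_1<a'$ give $f_t\ge cM_{a'}$.

\subsection{Tail temperature}

By (\ref{gain1}), $Q^+$ is a bounded bilinear map on $L^1(e^{a|v|^2}dv)$. We
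regard $\nu\ge0$ as given in (\ref{mild}). If $E_a(s)<\infty$, the contraction
principle gives a solution in this space during a time $c_a/E_a(s)$. It
coincides with $f$, by the Gronwall inequality in the space with exponent
$\min(a,a_*)$. Therefore, for $s<t$,
\begin{equation}
E_a(t)=\infty\quad\Longrightarrow\quad E_a(s)\ge\frac{c_a}{t-s}.
\label{blow}
\end{equation}
This shows that $\beta$ is continuous from the right.

Suppose that $\beta(t)<\beta(t-)$, and fix $\beta(t)<a_3<a<a'<\beta(t-)$. For
$s<t$ close to $t$, we apply the result of Sec.~\ref{spreading} between the
times $s$ and $(s+t)/2$, with $\delta=(t-s)/2$. Its conclusion would imply
$\beta((s+t)/2)\le a'$, which is false. So (\ref{seed}) fails for every
$w_0$ of norm at least $R_0$. Summing over unit balls gives
$E_{a_3}(s)\le C(t-s)^{-k}$. We now choose $0<a_1<\beta(t)$ so close to
$\beta(t)$ that
\[
a_2=\Big(1-\frac1{2k}\Big)a_1+\frac{a_3}{2k}>\beta(t).
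\]
Since $E_{a_1}(s)$ is bounded, the H\"older inequality gives
$E_{a_2}(s)\le C(t-s)^{-1/2}$. As $E_{a_2}(t)=\infty$, this contradicts
(\ref{blow}). Hence $\beta$ is continuous.

Now let $t>0$ and $a'>\beta(t)$. By continuity there are $s<t$ and $a$ with
$\beta(s)<a<a'$. We fix $\delta=\min(1,t-s)$. Condition (\ref{seed}) must hold
for some $w_0$, since otherwise $\beta(s)\ge a$. Therefore $f_t\ge cM_{a'}$.
For $t=0$ this is part of (\ref{hyp}).

To obtain uniformity in time, we divide $[0,T]$ into finitely many intervals
$[t_i,t_{i+1}]$ on which $\beta$ varies by less than $\epsilon$. On each of
them, (\ref{persist}) and (\ref{upper}) give
\begin{equation}
cM_{\beta(t_i)+\epsilon}\le f_t\le CM_{\beta(t_{i+1})-\epsilon}.
\label{partition}
\end{equation}
This proves (\ref{tail}).

\section{Correlations}

\subsection{Linear equations}
\label{linear}

Consider a measurable function of time, of finitely many velocities, and
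possibly of $\sigma$, defined at every point. We call it {\it tempered} if it
is continuous in time and is bounded, for every $\epsilon>0$, by
$C_\epsilon\exp(\epsilon\sum|v_i|^2)$. Tempered functions remain so under
sums, products, identification of variables, substitution of $v'$ and $v'_*$,
and integration against $f\,dv$ or $d\sigma$. By (\ref{tail}) and the
conservation of energy, the functions
\begin{equation}
r=\frac{f'f'_*}{ff_*},\qquad\gamma(v,v_*)=\int B\,(r-1)\,d\sigma,\qquad
\ell=\ln f,\qquad\dot\ell=\int\gamma f_*\,dv_*
\end{equation}
are tempered. For $r$ it is essential that the upper and lower bounds on $f$
have the same exponent.

Let $\Delta=\delta_{v'}+\delta_{v'_*}-\delta_v-\delta_{v_*}$ and
$\Delta\varphi=\la\varphi,\Delta\ra$. We write
$(\varphi,\psi)=\int\varphi\psi f\,dv$ and define
\begin{equation}
\cC\varphi=\int Bf_*\,\Delta\varphi\,dv_*d\sigma,\qquad
\cA\varphi=\int Bf_*\,r\,\Delta\varphi\,dv_*d\sigma,\qquad
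\cE(\varphi,\psi)=\frac12\int Bff_*\,\Delta\varphi\,\Delta\psi .
\end{equation}
The operator $\cC$ is the transpose of the linearized Boltzmann operator
\begin{equation}
\Lambda g=Q^+(g,f)+Q^+(f,g)-\nu g-f\int Bg_*\,dv_*d\sigma .
\end{equation}
The symmetries of a collision give
\begin{equation}
\frac12\int Bff_*\Delta\varphi=\la\varphi,\dot f\ra
=-\frac12\int Bff_*\,r\,\Delta\varphi,\qquad
\cE(\varphi,\psi)=-\big((\cC+\cA)\varphi,\psi\big).
\label{id1}
\end{equation}
They also give
\begin{equation}
\int\dot f\varphi^2dv+\iint\gamma\,\varphi\varphi_*ff_*\,dv\,dv_*
=\cE(\varphi,\varphi)+2(\varphi,\cC\varphi)
=-\cE(\varphi,\varphi)-2(\varphi,\cA\varphi).
\label{id2}
\end{equation}
To check (\ref{id2}), put $x=\varphi+\varphi_*$ and $y=\varphi'+\varphi'_*$.
The three members are the integrals against $Bff_*$ of $(y^2-x^2)/2$, of
$(y-x)^2/2+x(y-x)$ and of $-(y-x)^2/2+y(y-x)$, which are equal.

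We need two linear problems for a function $u$ of several velocities. A
superscript $(i)$ indicates that an operator acts on the $i$th velocity. Given
a tempered kernel $G$, let
$\cA_G\varphi=\cA\varphi+\int G(v,w)\varphi(w)f(w)\,dw$. {\it For a tempered
source $z$, each of the problems
\begin{align}
\dot u&=\sum_i\cA_G^{(i)}u+z\quad\text{on }[0,T],& &u_0=0,\label{forward}\\
-\dot u&=\sum_i\cC^{(i)}u+z\quad\text{on }[0,t],& &u_t\text{ given and tempered},
\label{backward}
\end{align}
has a unique tempered solution, and $\dot u$ is tempered. In the second
problem the bounds depend on $t$ only through the bounds on the data.}

For (\ref{backward}), we use the supremum norm of
$u\exp(-\epsilon\sum|v_i|^2)$, with $0<\epsilon<\beta(T)$. By (\ref{gain1}),
$\cC$ equals $-\nu$ plus a bounded operator. Since $\nu\ge0$, the iteration of
the integral equation with integrating factor $\exp(-\int\sum_i\nu(v_i))$
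converges and gives a unique solution. By uniqueness it does not depend on
$\epsilon$.

For (\ref{forward}), we put $g=u\prod_if(v_i)$. In the equation for $g$, the
operator acting on each velocity is
\begin{equation}
g\mapsto\Lambda g+f\int(G-\gamma)(v,w)\,g(w)\,dw .
\label{conj}
\end{equation}
Fix $t$ and $0<a<\beta(t)$. By (\ref{gain2}) and (\ref{upper}), on $[0,t]$
this operator equals $-\nu$ plus an operator that is bounded for the supremum
norm of $g/\prod_iM_a(v_i)$. The source is bounded in the same norm. As
before, there is a unique solution with $|g|\le C\prod_iM_a(v_i)$ on $[0,t]$,
and the solutions for different $t$ and $a$ agree. We use this bound at the
right end of each interval of the partition (\ref{partition}), and divide by
the lower bound on $f$ in that interval. It follows that $u$ is tempered.

In both problems the equation holds at every point, and it shows that $\dot u$
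is tempered.

\subsection{Pair correlation}

Let $K(v,v_*)$ be the solution of
\begin{equation}
\dot K=\big(\cA_\gamma^{(1)}+\cA_\gamma^{(2)}\big)K+\gamma,\qquad K_0=0 .
\label{K}
\end{equation}
It is symmetric, by uniqueness. By (\ref{conj}), $ff_*K$ obeys the linearized
Boltzmann equation in each velocity with the source $ff_*\gamma$. This is the
usual equation for the pair correlation \cite{ernst,spohn}. We regard $K$ as
an integral operator on $L^2(f\,dv)$. The equivalent kernel $\sqrt{ff_*}\,K$
on $L^2(dv)$ is continuously differentiable in time in the Hilbert-Schmidt
norm.

We show that $1+K$ remains positive definite. Let
$\Gamma(\varphi,\psi)=(\varphi,(1+K)\psi)$. For a tempered $\varphi$
independent of time, (\ref{K}) and (\ref{id2}) give
\begin{equation}
\frac d{dt}\Gamma(\varphi,\varphi)
=2\Gamma(\cC\varphi,\varphi)+\cE(\varphi,\varphi).
\label{Gamma}
\end{equation}
Suppose that the spectrum of $1+K$ reaches zero for the first time at $t>0$.
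Since $K$ is compact, there is then a nonzero $\varphi=-K_t\varphi$, which is
tempered. The function $\Gamma_s(\varphi,\varphi)$ is positive for $s<t$ and
zero at $t$, so its derivative at $t$ is not positive. By (\ref{Gamma}) this
derivative equals $\cE_t(\varphi,\varphi)$. Hence $\Delta\varphi=0$ almost
everywhere. But then the right-hand side of (\ref{Gamma}) vanishes at all
times, and $\Gamma_t(\varphi,\varphi)=\int f_0\varphi^2dv>0$, a contradiction.

Thus $(1+K)^{-1}$ is uniformly bounded on $[0,T]$, and we may define
\begin{equation}
J(v,w)=K(v,w)-\big(K(v,\cdot),(1+K)^{-1}K(\cdot,w)\big).
\end{equation}
This formula shows that $J$ and $\dot J$ are symmetric and tempered. As an
operator $J=1-(1+K)^{-1}$, so there is a constant $0<\lambda<1$ such that
\begin{equation}
J\le\lambda\quad\text{on }[0,T].
\label{gap}
\end{equation}

To find the equation for $J$, we write $KfJ$ for the kernel
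$\int K(v,w')f(w')J(w',w)\,dw'$, and similarly for other products. We also
write $\cA J$ and $J\cA^{\rm T}$ for the action of $\cA$ on the first and on
the second variable. At every point, $J+KfJ=K=J+JfK$. Differentiating the
first equality and multiplying on the left by $1-Jf$, we get
$\dot J=(1-Jf)\dot K(1-fJ)-J\dot fJ$. Substitution of (\ref{K}) gives
\[
\dot J=\gamma+\cA J+J\cA^{\rm T}
-J\big(f\cA+\cA^{\rm T}f+f\gamma f+\dot f\big)J .
\]
By (\ref{id2}), the symmetric bilinear form in parentheses is $-\cE$. We
arrive at
\begin{equation}
\dot J(v,w)=\gamma(v,w)+\big(\cA^{(1)}+\cA^{(2)}\big)J(v,w)
+\cE\big(J(v,\cdot),J(w,\cdot)\big),\qquad J_0=0 .
\label{riccati}
\end{equation}
This Riccati equation thus has a solution on the whole interval $[0,T]$.

\subsection{Higher orders}

We now treat $\eta$ and $h=1/N$ as formal variables. A {\it polynomial} is a
finite sum of terms $h^g\la u,\eta^k\ra$ with $k,g\ge0$ and tempered symmetric
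kernels $u$. Such a term has {\it weight} $k+2g$. A dot denotes the time
derivative of the kernels, and primes denote derivatives with respect to
$\eta$. A collision changes $\eta$ by $h\Delta$, so we define
\begin{equation}
\sD P=\frac{P(\eta+h\Delta)-P(\eta)}h
=P'[\Delta]+\frac h2P''[\Delta,\Delta]+\cdots .
\end{equation}
If $P$ has weight $n$, the terms of this finite sum have weights
$n-1,n,n+1,\dots$

We insert $\rho=Fe^{NY}$ in (\ref{master}) and divide by $N\rho$. Since $B=0$
for $v=v_*$, the sum over pairs is a double integral against the empirical
measure $f+\eta$. The result is
\begin{equation}
\la\dot\ell,\eta\ra+\dot Y-Y'[\dot f]
=\frac12\int B\,\big(re^{\sD Y}-1\big)\,d\sigma\,
d(f+\eta)(v)\,d(f+\eta)(v_*).
\label{HJ}
\end{equation}
We solve this equation as a formal series $Y=Y_2+Y_3+\cdots$, where $Y_n$ has
weight $n$ and vanishes at $t=0$.

In the part of weight $n$, the polynomial $Y_{n+1}$ appears on the left as
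$-Y_{n+1}'[\dot f]$ and on the right as
$\frac12\int Bff_*\,r\,Y_{n+1}'[\Delta]$. These terms cancel by (\ref{id1}),
so the equations close. The parts of weight zero and one reduce to
$\iint\gamma ff_*\,dv\,dv_*=0$ and $\dot\ell=\int\gamma f_*\,dv_*$, which
hold.

For weight two we write $Y_2=\frac12\la J,\eta^2\ra+hy_{0,1}$. The equation is
\[
\dot Y_2=\frac12\la\gamma,\eta^2\ra
+\int Brf_*Y_2'[\Delta]\,d\sigma\,dv_*\,d\eta(v)
+\frac14\int Bff_*\,r\,\big(Y_2'[\Delta]^2+hY_2''[\Delta,\Delta]\big).
\]
The factor $r$ can be dropped from the last integral, by exchanging primed and
unprimed velocities. The part quadratic in $\eta$ is then (\ref{riccati}), and
the part linear in $h$ is
\begin{equation}
\dot y_{0,1}=\frac14\int Bff_*\,\la J,\Delta^2\ra .
\end{equation}

For $n\ge3$ the equation is
\begin{equation}
\dot Y_n=\int Brf_*Y_n'[\Delta]\,d\sigma\,dv_*\,d\eta(v)
+\frac12\int Bff_*\,Y_2'[\Delta]\,Y_n'[\Delta]
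+\frac h4\int Bff_*\,Y_n''[\Delta,\Delta]+Z_n ,
\label{transport}
\end{equation}
where $Z_n$ is a polynomial of weight $n$ determined by
$Y_2,\dots,Y_{n-1}$. By (\ref{id1}), the first two terms act on each kernel
$y_{k,g}$ of $Y_n$ as $\sum_i\cA_G^{(i)}$, with the tempered kernel
\[
G(v,\cdot)=-(\cC+\cA)J(v,\cdot).
\]
The third term gives a source for $y_{k,g}$ that involves only $y_{k+2,g-1}$.
Taking the kernels in order of increasing $g$, each one solves a problem of
the form (\ref{forward}). This defines all the $y_{k,g}$ of (\ref{Phi}). They
and their time derivatives are tempered.

\section{Remainder}

\subsection{Independent velocities}

In this section, probabilities and norms $\|\cdot\|_q$ refer to the measure
$F\,dV$, or to $F\,dV\,d\sigma$. Polynomials are evaluated at the actual
$\eta$ and at $h=1/N$.

If all the terms of a polynomial $P$ have weight at least $n$, then
\begin{equation}
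\|P\|_q\le C_qN^{-n/2}\qquad\text{for every }q<\infty .
\label{moments}
\end{equation}
This remains true if the kernels also depend, in a tempered way, on $v_1$,
$v_2$ and $\sigma$. To see it, take $q$ even and expand
$\la u,\eta^k\ra^q$ using $\eta=N^{-1}\sum_i(\delta_{v_i}-f)$. A term has zero
mean if some index other than 1 and 2 occurs in it exactly once. There remain
$O(N^{kq/2})$ terms, each of mean $O(N^{-kq})$.

We also need an exponential estimate. {\it There is $p>1$, independent of $m$
and $A$, such that}
\begin{equation}
{\rm Prob}(\Phi_m>x)\le Ce^{-px},\qquad0\le x\le A\ln N .
\label{exptail}
\end{equation}
We use the Bernstein inequality for degenerate pair sums
\cite{arcones,major}, which reads as follows. Let $g(v,w)$ be symmetric and of
zero mean in each variable, with $\|g\|_2\le\varsigma\le H$ and $|g|\le H$.
Then $U(g)=N^{-1}\sum_{i<j}g(v_i,v_j)$ satisfies
\begin{equation}
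{\rm Prob}(|U(g)|>x)\le C_1e^{-c_1x/\varsigma},\qquad
0\le x\le N\varsigma^3/H^2,
\label{AG}
\end{equation}
with universal constants $c_1$ and $C_1$.

We call an event negligible if its probability is $O(N^{-j})$ for every $j$.
Such events can be ignored in (\ref{exptail}). By (\ref{moments}), the event
$|\Phi_m-\Phi_2|>1$ is negligible. Let $\bar J$ be the kernel $J$ centered in
each variable. Since $\eta$ has zero mass,
\begin{equation}
\Phi_2=\frac1{2N}\sum_{i,j}\bar J(v_i,v_j)+y_{0,1}.
\label{Phi2}
\end{equation}
The nonzero eigenvalues of $\bar J$ are the nonzero $\lambda_\alpha$ of
(\ref{main4}). They are square summable, and at most $\lambda$ by
(\ref{gap}).

Fix $\varsigma>0$. The kernels $\sqrt{ff_*}\,\bar J$, $0\le t\le T$, form a
compact set in the Hilbert-Schmidt norm. Hence there is a positive threshold,
independent of $t$, such that the squares of the eigenvalues of modulus below
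it sum to at most $\varsigma^2$. The other eigenvalues are bounded in number.
Their normalized eigenfunctions $\psi_\alpha=\bar J\psi_\alpha/\lambda_\alpha$
obey tempered bounds uniformly in $t$. Summing over these only, we write
$\bar J=\sum_\alpha\lambda_\alpha\psi_\alpha\otimes\psi_\alpha+g$, with
$\|g\|_2\le\varsigma$. The average $N^{-1}\sum_ig(v_i,v_i)$ is bounded outside
a negligible event, by the same moment estimate. Outside such an event,
\[
\Phi_m\le\frac\lambda2|\xi|^2+U(g)+C,\qquad
\xi_\alpha=N^{-1/2}\sum_i\psi_\alpha(v_i).
\]

We truncate $\psi_\alpha$ and $g$ at the level $N^{1/4}$ and center them
again. As all their moments are bounded, this changes $\xi$ and $U(g)$ by less
than any power of $1/N$ in the norm $\|\cdot\|_2$. Fix $0<\epsilon<1$. The
ordinary Bernstein inequality, applied to the components of $\xi$ along a
sufficiently fine finite set of directions, gives
${\rm Prob}(|\xi|^2>2x)\le Ce^{-(1-\epsilon)x}$ for $x=O(\ln N)$. Inequality
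(\ref{AG}) applies in the same range for large $N$. Therefore
\[
{\rm Prob}(\Phi_m>x)\le Ce^{-(1-\epsilon)^2x/\lambda}
+Ce^{-c_1\epsilon x/\varsigma}.
\]
We choose $\epsilon$ so that $p=(1-\epsilon)^2/\lambda>1$, and then
$\varsigma=c_1\epsilon/p$. This proves (\ref{exptail}).

\subsection{Approximate solution}

We fix $m$ and write $\Phi=\Phi_m$, $x_N=A\ln N$ and
\[
\varepsilon_N=N^{-(m-1)/2}.
\]
Let $\chi$ be a continuously differentiable function with $\chi(x)=x$ for
$|x|\le x_N$, $0\le\chi'\le1$ and $|\chi|\le x_N+1$. We define
\begin{equation}
\tilde\rho=Fe^{\chi(\Phi)},\qquad
\Psi=\sum_i\ell(v_i)+\Phi,\qquad\Omega=\{|\Phi|>x_N-1\}.
\end{equation}
Fix $1<p_1<p_2<p$. From (\ref{exptail}) we obtain
\begin{equation}
\|e^{\chi(\Phi)}\|_{p_2}\le C,\qquad
\|e^{\chi(\Phi)}\ind_\Omega\|_{p_2}
\le CN^{-A(p/p_2-1)}+CN^{-A}\le CN^{-m-1},
\label{Lp}
\end{equation}
where the last inequality fixes how large $A$ must be.

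A collision changes $\Phi$ by $X=\sD(Y_2+\dots+Y_m)$. By (\ref{moments}),
$\|X\|_q\le C_qN^{-1/2}$ and $\|\partial_t\Phi\|_q\le C_qN^{1/2}$, where
$\partial_t$ is taken at fixed $V$. Let $e_m$ be the Taylor polynomial of the
exponential of degree $m$. Since (\ref{HJ}) holds in all weights up to $m$,
\[
\partial_t\Psi-\frac1N\sum_{i<j}\int B\,\{r\,e_m(X)-1\}\,d\sigma=NP,
\]
where $P$ is a polynomial whose terms have weight at least $m+1$. The residual
$\cR=(\partial_t\tilde\rho-L\tilde\rho)/F$ is therefore
\begin{equation}
\cR=e^{\chi(\Phi)}\big\{NP+(\chi'(\Phi)-1)\,\partial_t\Phi\big\}
-\frac1N\sum_{i<j}\int Br\,
\big\{e^{\chi(\Phi+X)}-e^{\chi(\Phi)}e_m(X)\big\}\,d\sigma .
\label{residual}
\end{equation}
The factor $\chi'(\Phi)-1$ vanishes outside $\Omega$. If $|X|\le1$ and $V$ is
outside $\Omega$, then $\chi$ is the identity at both $\Phi$ and $\Phi+X$.
Distinguishing this case from the other two, we find
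\[
\big|e^{\chi(\Phi+X)}-e^{\chi(\Phi)}e_m(X)\big|
\le Ce^{\chi(\Phi)}\big(|X|^{m+1}+\ind_\Omega\big)
+CN^A|X|^m\ind_{\{|X|>1\}} .
\]
Every norm of the last term is smaller than any power of $1/N$, and every norm
of $Br$ is bounded. The H\"older inequality, with (\ref{moments}) and
(\ref{Lp}), now gives
\begin{equation}
\|\cR\|_{p_1}\le CN\cdot N^{-(m+1)/2}=C\varepsilon_N .
\label{resbound}
\end{equation}

At time zero $\tilde\rho=\rho$. Hence
$\tilde\rho_t-\rho_t=\int_0^te^{(t-s)L}(F\cR)_s\,ds$ on each ball
$|V|\le{\rm const}$. All the norms $\|\omega\|_q$ are bounded, and $e^{tL}$
does not increase the weighted $L^1$ norms. We conclude that, for every
$j\ge0$,
\begin{equation}
\int\omega^j\,|\rho-\tilde\rho|\,dV\le C_j\,\varepsilon_N .
\label{L1}
\end{equation}
The difference between $\tilde\rho$ and $Fe^\Phi\ind_{\{\Phi\le x_N\}}$ is at
most $\tilde\rho\,\ind_\Omega$. Thus (\ref{Lp}) and (\ref{L1}) prove
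(\ref{main1}).

\section{Entropy and entropy production}

\subsection{Averages}
\label{averages}

We first show that, for any polynomial $P$ and any $n\ge1$, there are bounded
coefficients $a_j(t)$ such that
\begin{equation}
\int\tilde\rho\,P\,dV=\sum_{j=0}^{n-1}\frac{a_j(t)}{N^j}
+O(N^{-n}+\varepsilon_N).
\label{average}
\end{equation}
For this we transport $P$ backward in time, in the manner of
Refs.~\cite{grunbaum,mm}. For a polynomial $P^s$ depending on the time $s$,
\begin{equation}
(\partial_s+L)P^s=\dot P^s-(P^s)'[\dot f]
+\frac12\int B\,\sD P^s\,d\sigma\,d(f+\eta)(v)\,d(f+\eta)(v_*).
\label{dual}
\end{equation}
The terms that lower the weight cancel by (\ref{id1}). If $P_j$ is the part of
$P^s$ of weight $j$, the part of (\ref{dual}) of weight $j$ is
\[
\dot P_j+\int Bf_*P_j'[\Delta]\,d\sigma\,dv_*\,d\eta(v)
+\frac h4\int Bff_*P_j''[\Delta,\Delta]
\]
plus terms determined by the $P_i$ with $i<j$. The second term acts on each
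kernel as $\sum_i\cC^{(i)}$. By solving problems of the form (\ref{backward})
in order of increasing weight and increasing power of $h$, we find $P^s$,
$0\le s\le t$, such that $P^t=P$ and all the terms of (\ref{dual}) have weight
at least $2n$.

By the symmetry of $L$, and by (\ref{moments}), (\ref{Lp}) and
(\ref{resbound}),
\[
\frac d{ds}\int\tilde\rho\,P^s\,dV
=\int\tilde\rho\,(\partial_s+L)P^s\,dV+\int F\cR\,P^s\,dV
=O(N^{-n}+\varepsilon_N).
\]
At $s=0$ the velocities are independent. The average of $P^0$ is then a
polynomial in $1/N$ with bounded coefficients, as one sees by grouping the
indices of the molecules according to their coincidences. This proves
(\ref{average}).

As an example that we shall need, take $P=\la\ell_t,\eta\ra$. Let $\varphi_s$
and $u_s$ solve
\[
-\dot\varphi=\cC\varphi,\quad\varphi_t=\ell_t,\qquad
-\dot u=(\cC^{(1)}+\cC^{(2)})u+\frac12\int B\,\Delta\varphi\,d\sigma,
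\quad u_t=0 .
\]
Then $P_1=\la\varphi,\eta\ra$ and $P_2=\la u,\eta^2\ra+hc_s$, where
$-\dot c=\frac12\int Bff_*\la u,\Delta^2\ra$ and $c_t=0$. At time zero, $P_1$
has zero mean, and the weights above two contribute $o(1/N)$. For $m\ge4$ it
follows that $N\int\tilde\rho\,\la\ell,\eta\ra\,dV$ tends to
\begin{equation}
W(t)=\int u_0(v,v)f_0\,dv-\iint u_0\,f_0f_{0*}\,dv\,dv_*
+\frac12\int_0^tds\int Bf_sf_{s*}\,\la u_s,\Delta^2\ra .
\label{W}
\end{equation}
By (\ref{L1}), $W$ is also the limit of $N\int(\rho_1-f)\ln f\,dv$, where
$\rho_1$ is the distribution of one velocity under $\rho$.

\subsection{Gibbs entropy}

By (\ref{hyp}), the initial distribution lies between
$c^Ne^{-2\beta_0|V|^2}$ and $C^Ne^{-\beta_0|V|^2/2}$. Both are stationary
solutions of (\ref{master}), so $\rho$ stays between them. Together with
(\ref{tail}), this gives
\begin{equation}
|\ln\rho|+|\ln\tilde\rho|+|\ln F|\le CN\omega .
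\label{logs}
\end{equation}
By the mean value theorem,
$|\rho\ln\rho-\tilde\rho\ln\tilde\rho|\le CN\omega|\rho-\tilde\rho|$. Moreover
$\ln\tilde\rho=\Psi$ outside $\Omega$. From (\ref{L1}) and (\ref{Lp}) we
obtain
\begin{equation}
S_N=-\int\tilde\rho\,\Psi\,dV+O(N\varepsilon_N),\qquad
\int\rho\ln\frac\rho F\,dV=\int\tilde\rho\,\Phi\,dV+O(N\varepsilon_N).
\label{SN}
\end{equation}
Now $\Phi/N$ and $\Psi/N=-S_B+\la\ell,\eta\ra+\Phi/N$ are polynomials, so
(\ref{average}) applies. The order $m$ is arbitrary, and the coefficients of
an asymptotic expansion are unique. Hence both left-hand sides of (\ref{SN})
have complete expansions in integer powers of $1/N$, uniformly in time. The
leading term of $S_N$ is $NS_B$, by (\ref{moments}) and (\ref{Lp}). This
proves (\ref{main2}).

To find the term of order one, we fix $t$ and $m\ge4$. By (\ref{Phi2}),
$\Phi_2$ is $U(\bar J)$ plus a term that converges in probability to a
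constant. The limit theorem for degenerate pair sums with a square integrable
kernel (Ref.~\cite{serfling}, Sec.~5.5.2) shows that, under $F$, the variables
$\Phi$ and $\chi(\Phi)$ converge in law to
\[
\zeta=\frac12\sum_\alpha\lambda_\alpha(\xi_\alpha^2-1)+{\rm const},
\]
where the $\xi_\alpha$ are now independent standard Gaussian variables. The
functions $e^{\chi(\Phi)}$ and $\Phi e^{\chi(\Phi)}$ are bounded in the norm
$\|\cdot\|_{p_1}$, so their averages converge too. Since
$\int\tilde\rho\,dV\to1$, the mean of $e^\zeta$ is one. Thus $e^\zeta$ is the
density that changes the variance of each $\xi_\alpha$ from one to
$1/(1-\lambda_\alpha)$. The limit of $\int\tilde\rho\,\Phi\,dV$ is the mean of
$\zeta e^\zeta$, that is, the relative entropy of these two Gaussian
distributions. This is the sum $I$, which proves (\ref{main4}). Equations
(\ref{W}) and (\ref{SN}) then give $s_0=-I-W$.

The same argument shows that $\int|\rho-F|\,dV$ tends to the mean of
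$|e^\zeta-1|$. This limit and $I$ vanish only if all $\lambda_\alpha=0$. In
that case the total momentum and energy have the same limiting Gaussian
fluctuations under $\rho$ and under $F$. Under $\rho$ they are conserved, so
the covariance matrix of $(v,|v|^2)$ must be the same under $f_t$ as under
$f_0$. Consequently, whenever this matrix has changed, $I(t)>0$ and the
product $F$ stays at a positive distance from $\rho$ as $N\to\infty$. The
factor $e^{\Phi_2}$ in (\ref{main1}) cannot then be omitted.

\subsection{Entropy production}

An asymptotic expansion cannot in general be differentiated, so (\ref{main3})
requires a separate argument. From
$L\rho-\partial_t\tilde\rho=L(\rho-\tilde\rho)-F\cR$ we get
\begin{equation}
\Pi_N+\int\partial_t\tilde\rho\,\ln\tilde\rho\,dV
=-\int\{L(\rho-\tilde\rho)-F\cR\}\ln\rho\,dV
-\int\partial_t\tilde\rho\,\ln\frac\rho{\tilde\rho}\,dV .
\label{Pidiff}
\end{equation}
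The total collision rate is at most $CN\omega$, and collisions conserve
$\omega$. By (\ref{logs}), (\ref{L1}) and (\ref{resbound}), the first integral
on the right is $O(N^2\varepsilon_N)$.

For the second integral we use
\[
\tilde\rho\,\Big|\ln\frac\rho{\tilde\rho}\Big|
\le CN\omega\,|\rho-\tilde\rho| .
\]
If $\rho\ge\tilde\rho/2$, this follows from $|\ln x|\le2|x-1|$ for
$x\ge1/2$. Otherwise it follows from $\tilde\rho\le2|\rho-\tilde\rho|$ and
(\ref{logs}). We also have $|\partial_t\tilde\rho|\le\Theta\tilde\rho$, where
$\Theta=|\sum_i\dot\ell(v_i)|+|\partial_t\Phi|$ satisfies
$\|\Theta\|_q\le C_qN$. By the Schwarz inequality, the second integral is
bounded by
\[
\Big(CN\int\tilde\rho\,\Theta^2\omega\,dV\Big)^{1/2}
\Big(CN\int\omega\,|\rho-\tilde\rho|\,dV\Big)^{1/2}
\le CN^2\varepsilon_N^{1/2}.
\]
Outside $\Omega$ we have
$\partial_t\tilde\rho\ln\tilde\rho=\tilde\rho\,\Psi\,\partial_t\Psi$, and the
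contribution of $\Omega$ is $O(N^{1-m})$ by (\ref{Lp}). Therefore
\begin{equation}
\Pi_N=-\int\tilde\rho\,\Psi\,\partial_t\Psi\,dV+O(N^2\varepsilon_N^{1/2}).
\end{equation}

The function $N^{-2}\Psi\,\partial_t\Psi$ is a polynomial, and $m$ is
arbitrary. By (\ref{average}), $\Pi_N$ has a complete expansion
$\sum_{j\ge-2}\pi_j(t)N^{-j}$, uniformly on $[0,T]$. Each $\Pi_N$ is
continuous in time, by dominated convergence and the Gaussian bounds on
$\rho$. By induction on $j$, each $\pi_j$ is a uniform limit of continuous
functions and hence continuous. We integrate the expansion in time and compare
it with (\ref{main2}), using $dS_N/dt=\Pi_N$. It follows that $\pi_{-2}=0$,
that $\pi_{-1}=\Pi_B$, and that each $s_j$ is continuously differentiable with
$\dot s_j=\pi_j$. This proves (\ref{main3}).

\section{Conclusion}

We have replaced the assumption of statistical independence by an expansion of
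the full distribution with a controlled remainder. The Boltzmann equation is
the condition of weight one in (\ref{HJ}). The next condition determines a
correction of order one to the joint distribution, which in general does not
disappear as $N$ grows. Its effect on the Gibbs entropy and on the entropy
production is nevertheless bounded. At every instant, these differ from $N$
times the Boltzmann expressions by a finite amount, which we have determined,
followed by a series in $1/N$.

Since the error in (\ref{main1}) can be made smaller than any power of $1/N$,
the expansion of the distribution also applies to a gas prepared with nearly
sharp energy and momentum. Suppose that the initial distribution is
conditioned on an event that depends only on these two quantities and has
probability at least $N^{-k}$. The solution is then $\rho$ conditioned on the
same event. Restricting both terms of (\ref{main1}) to the event and dividing
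by its probability gives an error $O(N^{k-(m-1)/2})$.

The series are asymptotic, and we make no claim about their convergence. The
constants depend on $T$, so the results do not describe times that grow with
$N$. Condition (\ref{hyp}) excludes initial distributions with compact support
or with a tail temperature that depends on the direction. We have also used
the upper and lower bounds on the angular cross section, so the Fokker-Planck
limit of small deflections is not covered. Some restriction on the collision
rates or the initial data is needed, since without angular cutoff the relative
entropy in (\ref{main4}) need not be bounded uniformly in $N$ and $t\le T$
\cite{du}.

\begin{thebibliography}{99}

\bibitem{schnakenberg} J. Schnakenberg, Rev. Mod. Phys. {\bf 48}, 571 (1976).

\bibitem{seifert} U. Seifert, Rep. Prog. Phys. {\bf 75}, 126001 (2012).

\bibitem{tome} T. Tom\'e and M. J. de Oliveira,
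Phys. Rev. E {\bf 91}, 042140 (2015).

\bibitem{kac} M. Kac, in {\it Proceedings of the Third Berkeley Symposium on
Mathematical Statistics and Probability} (University of California Press,
Berkeley, 1956), Vol.~3, p.~171.

\bibitem{oliveira} M. J. de Oliveira, {\it Boltzmann stochastic
thermodynamics}, Phys. Rev. E {\bf 99}, 052138 (2019).

\bibitem{mm} S. Mischler and C. Mouhot, Invent. Math. {\bf 193}, 1 (2013).

\bibitem{carrapatoso} K. Carrapatoso,
Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 51}, 993 (2015).

\bibitem{pps} T. Paul, M. Pulvirenti, and S. Simonella,
Arch. Ration. Mech. Anal. {\bf 231}, 285 (2019).

\bibitem{pp} T. Paul and M. Pulvirenti, {\it Asymptotic expansion of the
mean-field approximation}, arXiv:1710.03618.

\bibitem{duerinckx} M. Duerinckx, Commun. Math. Phys. {\bf 382}, 613 (2021).

\bibitem{hess} E. Hess-Childs and K. Rowan, {\it Higher-order propagation of
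chaos in $L^2$ for interacting diffusions}, arXiv:2310.09654.

\bibitem{nguyen} T. T. Nguyen, {\it Tensorization defect in meanfield
regimes}, arXiv:2612.18937.

\bibitem{flw} X. Feng, C. Liu, and Z. Wang, {\it Uniform-in-time relative
entropy estimates for Kac's approximation of the Landau equation},
arXiv:2608.29815.

\bibitem{du} K. Du, {\it Cumulative collisions and quantitative chaos in Kac's
program}, arXiv:2612.36337.

\bibitem{liouville} {\it Approximate Liouville flow method for mean field},
preprint, arXiv:2612.40996.

\bibitem{benarous} G. Ben Arous and O. Zeitouni,
Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 35}, 85 (1999).

\bibitem{kubo} R. Kubo, K. Matsuo, and K. Kitahara,
J. Stat. Phys. {\bf 9}, 51 (1973).

\bibitem{kampen} N. G. van Kampen, {\it Stochastic Processes in Physics and
Chemistry} (North-Holland, Amsterdam, 1981).

\bibitem{bouchet} F. Bouchet, J. Stat. Phys. {\bf 181}, 515 (2020).

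\bibitem{bgss} T. Bodineau, I. Gallagher, L. Saint-Raymond, and S. Simonella,
Ann. of Math. {\bf 198}, 1047 (2023).

\bibitem{ernst} M. H. Ernst and E. G. D. Cohen,
J. Stat. Phys. {\bf 25}, 153 (1981).

\bibitem{spohn} H. Spohn, J. Stat. Phys. {\bf 26}, 285 (1981).

\bibitem{bpps} L. Bo{\ss}mann, S. Petrat, P. Pickl, and A. Soffer,
Pure Appl. Anal. {\bf 3}, 677 (2021).

\bibitem{pw} A. Pulvirenti and B. Wennberg,
Commun. Math. Phys. {\bf 183}, 145 (1997).

\bibitem{gpv} I. M. Gamba, V. Panferov, and C. Villani,
Arch. Ration. Mech. Anal. {\bf 194}, 253 (2009).

\bibitem{mw} S. Mischler and B. Wennberg,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 16}, 467 (1999).

\bibitem{acgm} R. Alonso, J. A. Ca\~nizo, I. M. Gamba, and C. Mouhot,
Comm. Partial Differential Equations {\bf 38}, 155 (2013); arXiv:1203.2364.

\bibitem{carleman} T. Carleman, Acta Math. {\bf 60}, 91 (1933);
{\it Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz}
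(Almqvist \& Wiksell, Uppsala, 1957).

\bibitem{bobylev} A. V. Bobylev, J. Stat. Phys. {\bf 88}, 1183 (1997).

\bibitem{arcones} M. A. Arcones and E. Gin\'e,
Ann. Probab. {\bf 21}, 1494 (1993).

\bibitem{major} P. Major, {\it On a multivariate version of Bernstein's
inequality}, Electron. J. Probab. {\bf 12}, 966 (2007).

\bibitem{grunbaum} F. A. Gr\"unbaum,
Arch. Ration. Mech. Anal. {\bf 42}, 323 (1971).

\bibitem{serfling} R. J. Serfling, {\it Approximation Theorems of Mathematical
Statistics} (Wiley, New York, 1980).

\end{thebibliography}

\end{document}
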